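\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A closed formula for the $R$-matrices of orthogonal\\ and symplectic Kirillov--Reshetikhin modules}
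\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute in closed form the rational $R$-matrix of any two Kirillov--Reshetikhin modules of the Yangian of $\so_N$ attached to non-spin nodes, and of any such module with a spinor representation. These modules are in general reducible under $\so_N$, and their tensor products have unbounded multiplicities. The result completes the list of $R$-matrices for the fundamental representations of the orthogonal Yangians. It also gives the $R$-matrices for $\mathfrak{sp}_{2n}$ at all nodes but the last.
\end{abstract}

\section{Introduction}

By the work of Drinfeld \cite{Dr}, any two finite-dimensional irreducible modules of a Yangian $Y(\mathfrak g)$ determine a rational $R$-matrix, and these matrices solve the Yang--Baxter equation. The modules most often met in applications are those of Kirillov and Reshetikhin (KR for short) \cite{KR}. They are the local state spaces of the integrable chains of higher spin, and their transfer matrices satisfy the $T$-system. The smallest ones, called fundamental, are the particle multiplets of the principal chiral model, whose scattering amplitudes are built from their $R$-matrices \cite{ORW}.

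For $\mathfrak g=\mathfrak{sl}_N$, a KR module is irreducible under $\mathfrak g$ and the tensor product of two of them is multiplicity free. Both properties fail for the other classical types. For $\so_N$, the $k$-th fundamental module is already $\Lambda^k\oplus\Lambda^{k-2}\oplus\cdots$, and the multiplicities in its tensor square grow with $k$.

This is the reason why few orthogonal and symplectic $R$-matrices have been written down. The vector and spinor solutions go back to \cite{ZZ,SW}, see also \cite{ORW}. Without multiplicities, the eigenvalues can be found recursively \cite{M1,DGZ}, and for symmetric traceless tensors there is also an expansion in exchanges and contractions of indices \cite{DFO}. Cases where one factor is the vector representation are treated in \cite{IKK}. With multiplicities, the basic example is the square of $\Lambda^2\oplus\CC$, computed by MacKay \cite{M2} and by Chari and Pressley \cite{CP1}. In general one can fuse vectors \cite{KRS} or spinors \cite{KT}. This yields an unexpanded product of operators, each depending on the spectral parameter, on a much larger space. To the best of our knowledge, no closed formula has been found, even for two arbitrary fundamental modules.

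We solve this problem with an integral operator of Knapp--Stein type \cite{KS} for a general linear group, which we carry over to the Yangian by Howe duality. Howe duality has been used to construct intertwiners for $Y(\gl_N)$ and for twisted Yangians by Khoroshkin and Nazarov \cite{KN}. In the present case there is a cycle on which the integral splits into two integrals of Hua, so that it can be evaluated.

\paragraph{Main result.}
Let $W_{k,s}$ be the KR module of $Y(\so_N)$ of highest weight $s\omega_k$, where $k$ is not a spin node. We prove that the $R$-matrix on $W_{k_1,s_1}\otimes W_{k_2,s_2}$ is the finite sum over pairs of partitions
\[
R(u)=\sum_{\lambda,\mu}\ \prod_{(i,j)\in\lambda}\frac{1}{u+\varepsilon-j+i}\ \prod_{(i,j)\in\mu}\frac{1}{u+\frac N2-1-\varepsilon+j-i}\ \ \cB_{\lambda,\mu}\ ,
\]
where $2\varepsilon=k_1+k_2-s_1-s_2$. The operators $\cB_{\lambda,\mu}$ do not depend on $u$, and they are Taylor coefficients of one explicit operator. For two vector representations, the three terms are the identity, the permutation and minus the contraction.

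For two fundamental modules we expand the formula completely, with coefficients which are products of Pochhammer symbols. We also compute the $R$-matrix of $W_{k,s}$ with a spinor representation. Since the $R$-matrices of two spinors are known, every pair of fundamental representations of $Y(\so_N)$ is now covered. Finally, the substitution $N=-2n$ gives the $R$-matrices of the KR modules of $Y(\mathfrak{sp}_{2n})$ at the nodes $1,\dots,n-1$.

We do not treat the higher KR modules at the spin nodes, the last node of $\mathfrak{sp}_{2n}$, or the trigonometric case.

\paragraph{Organisation of the paper.}
Section \ref{sec-mod} describes a polynomial model of the KR modules. The formulas are stated in Section \ref{sec-for}, together with examples and consequences. The proofs of the model and of the formulas occupy Section \ref{sec-proof}.

\section{Kirillov--Reshetikhin modules}\label{sec-mod}

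Let $k,s$ be positive integers with $2k\leq N-3$, so that $k$ is not a spin node, and put
\[h=\tfrac N2-k+s-1\ .\]
For a partition $\lambda$ we write $(\nu)_\lambda=\prod_{(i,j)\in\lambda}(\nu+j-i)$. For a single row this is the usual Pochhammer symbol. Polynomials on a space of complex matrices split, under left and right multiplication, into irreducible components indexed by partitions. We denote by $f_\lambda$ the components of $f$, and by $\langle\ ,\ \rangle$ the scalar product given by the standard complex Gaussian measure.

\paragraph{The Yangian.}
Let $F_{ab}\in\so_N$ act on $\CC^N$ as $E_{ab}-E_{ba}$. In Drinfeld's first presentation, $Y(\so_N)$ is generated by the $F_{ab}$ and by elements $J_{ab}$, and the relations involve only the bracket and the invariant form of $\so_N$. The $F_{ab}$ are primitive, and
\begin{equation}\label{cop}
\Delta(J_{ab})=J_{ab}\otimes1+1\otimes J_{ab}+\frac12\sum_c\bigl(F_{ac}\otimes F_{cb}-F_{bc}\otimes F_{ca}\bigr)\ .
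\end{equation}
In $\Delta^{op}$ the last sum changes sign. The shift of a module by $z$ is obtained by adding $zF_{ab}$ to $J_{ab}$. We use three known facts.
\begin{itemize}
\item[(Y1)] The spinor representations are Yangian modules with $J_{ab}=zF_{ab}$ \cite{Dr,CP1}.
\item[(Y2)] On the tensor product of two finite-dimensional irreducible modules shifted by $z_1$ and $z_2$, with $u=z_1-z_2$ generic, the equation $R\Delta=\Delta^{op}R$ has a non-zero solution $R(u)$, unique up to a scalar. We call it the $R$-matrix. For any three such modules,
\[R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)\ ,\]
see \cite{Dr} and \cite[Chapter 12]{CP2}.
\item[(Y3)] A KR module is an irreducible module with a single non-trivial Drinfeld polynomial, equal to that of an evaluation module of $Y(\mathfrak{sl}_2)$. Its highest weight determines it up to a shift. For the weight $s\omega_k$, it is the multiplicity-free sum of the $\so_N$-modules whose diagrams are obtained by removing vertical dominoes from the rectangle with $k$ rows and $s$ columns. For $\mathfrak{sp}_{2n}$ and the weight $k\omega_s$ with $s<n$, the same holds with the transposed diagrams. See \cite{KR,Ch}, and \cite{GTL} for the passage between quantum loop algebras and Yangians.
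\end{itemize}

\paragraph{Fermions.}
Let $U$ be a complex space with a non-degenerate symmetric bilinear form. We write $\gl(U)=\kk\oplus\pp$ for the decomposition into antisymmetric and symmetric endomorphisms. The symbol $\sum_p$ means a sum over a basis of $\pp$ which is orthonormal for the trace form.

Consider operators $\gamma_a(v)$, with $1\leq a\leq N$, linear in $v\in U$ and such that $\{\gamma_a(v),\gamma_b(v')\}=\delta_{ab}(v,v')$. Let $\gamma^\alpha_a$ be their values on an orthonormal basis. A dot denotes summation over the index $a$. For $X\in\kk$, $p\in\pp$ and $a\neq b$, put
\[
\rho(X)=\frac12\sum_{\alpha,\beta}X_{\alpha\beta}\,\gamma^\alpha\!\cdot\gamma^\beta\ ,\qquad G_{ab}(p)=\sum_{\alpha,\beta}p_{\alpha\beta}\,\gamma^\alpha_a\gamma^\beta_b\ .
\]
The operators $F_{ab}=G_{ab}(1)$ and $\rho(X)$ define commuting actions of $\so_N$ and $\kk$, and $[\rho(X),G_{ab}(p)]=G_{ab}([X,p])$.

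Now take $U=\CC^s\oplus(\CC^s)^*$. The operators $\gamma_a(v)$ are then Grassmann variables $\theta_{ia}$, with $1\leq i\leq s$, and their derivatives $\partial_{ia}$. They act on the exterior algebra $\Lambda$ generated by the $\theta_{ia}$. We regard $\theta=(\theta_1,\dots,\theta_s)$ as a row. For $s\times s$ matrices $A,B$, let
\[
n_+(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad l(A)=\begin{pmatrix}A&0\\0&(A^{T})^{-1}\end{pmatrix},\qquad n_-(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix}.
\]
For $B$ antisymmetric these are three subgroups of $SO(U)$, and their Lie algebras give $\kk=\kk_+\oplus\gl_s\oplus\kk_-$. We have
\begin{equation}\label{rho}
\begin{gathered}
\rho(n_+(B))=e^{\frac12\sum B_{ij}\theta_i\cdot\theta_j}\ ,\qquad \rho(n_-(B))=e^{\frac12\sum B_{ij}\partial_i\cdot\partial_j}\ ,\\
\rho(l(A))f(\theta)=(\det A)^{-N/2}f(\theta A)\ .
\end{gathered}
\end{equation}

\paragraph{A polynomial model.}
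Let $t$ be an $s\times s$ matrix of commuting variables and let $z\in\CC$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in GL(U)$ with $D$ invertible, put
\begin{equation}\label{pi}
\pi(g)f(t)=(\det g)^{z+h/2}\,\det(tB+D)^{-h}\,f\bigl((tB+D)^{-1}(tA+C)\bigr)\ .
\end{equation}
Once branches are chosen, $\pi(g)$ maps polynomials to formal power series. Its derivative at the identity is a representation $\pi$ of $\gl(U)$ on $\CC[t]$. Since $h>s-1$, the form $\sum_\lambda\langle f_\lambda,f'_\lambda\rangle/(h)_\lambda$ is a scalar product on $\CC[t]$, and for this scalar product the adjoint of $\pi\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$ is $-\pi\left(\begin{smallmatrix}0&0\\B^*&0\end{smallmatrix}\right)$ \cite{FK}. Declaring the monomials of $\Lambda$ orthonormal, we get a scalar product on $\cE=\Lambda\otimes\CC[t]$.

\begin{defi}
Let $\cE^{(k)}$ be the finite-dimensional space of all $f\in\cE$ such that $f(\theta A,A^TtA)=(\det A)^kf(\theta,t)$ for every $A\in GL_s$. The space $W_{k,s}$ consists of the $f\in\cE^{(k)}$ which are annihilated by all $\partial_i\cdot\partial_j$ and depend on $t$ only through $t+t^T$. We denote by $\Pi$ the orthogonal projector onto $W_{k,s}$.
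\end{defi}

The projector $\Pi$ vanishes in large degree, so it extends to formal series in $t$. Define on $\cE$
\begin{equation}\label{J}
J_{ab}=\sum_pG_{ab}(p)\,\pi(p)\ .
\end{equation}
The parameter $z$ enters only through the term $zF_{ab}$.

\begin{prop}\label{prop-KR}
The operators $F_{ab}$ and $\Pi J_{ab}$ make $W_{k,s}$ a KR module of highest weight $s\omega_k$.
\end{prop}

This is proved in Section \ref{sec-proof}.

\begin{exa}
$\bullet$ For $s=1$ we obtain the fundamental module $W_{k,1}=\bigoplus_r t^r\Lambda^{k-2r}$, with
\[J_{ab}=zF_{ab}+\theta_a\theta_b\,\partial_t-\partial_a\partial_b\ t\,(h+t\partial_t)\ .\]
Here $\Pi$ only selects the terms of total degree $k$, where $t$ has degree $2$.

$\bullet$ For $k=1$ the variable $t$ does not occur, and $W_{1,s}$ is the space of symmetric traceless tensors of rank $s$.
\end{exa}

\section{Formula for the $R$-matrices}\label{sec-for}

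We consider two modules $W_{k_1,s_1}$ and $W_{k_2,s_2}$, with parameters $h_1,z_1$ and $h_2,z_2$, and with variables $(\theta,t)$ and $(\eta,\tau)$. The variables $\theta$ and $\eta$ anticommute, and $f_1\otimes f_2$ is identified with the product $f_1f_2$. We write $\Pi$ for the product of the two projectors, and we set
\[u=z_1-z_2\ ,\qquad \varepsilon=\tfrac12(k_1+k_2-s_1-s_2)\ ,\qquad C_{ij}=\theta_i\cdot\eta_j\ ,\qquad C^*_{ij}=\partial_{\eta_j}\cdot\partial_{\theta_i}\ .\]

Let $x,y$ be complex $s_1\times s_2$ matrices and $x^*=\bar x^T$. Let $\Sigma(x,y)$ be the simultaneous substitution
\[
\begin{array}{ll}
\theta\mapsto\theta-\eta x^*\ ,\qquad & t\mapsto t+(ty+\bar x)(1-x^Tty)^{-1}(x^Tt-y^*)\ ,\\[0.4em]
\eta\mapsto\eta+\theta x\ , & \tau\mapsto\tau+(\tau x^*+y^*)(1+y\tau x^*)^{-1}(x-y\tau)\ ,
\end{array}
\]
and define on $W_{k_1,s_1}\otimes W_{k_2,s_2}$ the operator
\begin{equation}\label{T}
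T(x,y)=\Pi\ \frac{e^{\sum y_{ij}C_{ij}}}{\det(1-x^Tty)^{h_1}\,\det(1+y\tau x^*)^{h_2}}\ \Sigma(x,y)\ e^{-\sum\bar y_{ij}C^*_{ij}}\ .
\end{equation}
All factors are expanded in powers of $t$ and $\tau$. Because of $\Pi$, the result is a polynomial in $x,\bar x,y,\bar y$. Let $S_\lambda$ be the Schur polynomial of a matrix argument and $H_\lambda$ the product of the hook lengths of $\lambda$. We put
\[
\cB_{\lambda,\mu}=\frac{S_\lambda(\partial_x\partial_{\bar x}^T)}{H_\lambda}\ \frac{S_\mu(\partial_y\partial_{\bar y}^T)}{H_\mu}\ T(x,y)\,\Big|_{x=y=0}\ .
\]
Only finitely many of these operators are non-zero, and $\cB_{\emptyset,\emptyset}$ is the identity.

\begin{thm}\label{th-main}
The $R$-matrix on $W_{k_1,s_1}\otimes W_{k_2,s_2}$ is
\begin{equation}\label{R}
R(u)=\sum_{\lambda,\mu}\frac{(-1)^{|\lambda|}}{(-u-\varepsilon)_\lambda\ \bigl(u+\frac N2-1-\varepsilon\bigr)_\mu}\ \cB_{\lambda,\mu}\ .
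\end{equation}
In particular, these operators satisfy the Yang--Baxter equation.
\end{thm}

\paragraph{Spinor representations.}
Let $\mathbb S$ be an irreducible Clifford module, with Dirac matrices $\Gamma_a$ of square $1$ and with $J_{ab}=z_2F_{ab}$. On $\Lambda\otimes\mathbb S$ put $\psi_a=(-1)^{\deg_\theta}\otimes\Gamma_a/\sqrt2$. For a column $y\in\CC^s$, let $\Sigma(y)$ be the substitution
\[t\mapsto\bigl(1-\tfrac12tyy^T\bigr)^{-1}t\,(1-yy^*)-\tfrac12\bar yy^*\ ,\]
and define
\[T(y)=\Pi\ \bigl(1-\tfrac12y^Tty\bigr)^{-h}\ e^{\sum y_i\theta_i\cdot\psi}\ \Sigma(y)\ e^{-\sum\bar y_i\psi\cdot\partial_i}\ .\]

\begin{thm}\label{th-spin}
The $R$-matrix on $W_{k,s}\otimes\mathbb S$ is
\[
R(u)=\sum_{q\geq0}\frac{1}{q!\ \bigl(u+\frac{h+1}{2}\bigr)_q}\ \Bigl(\sum_i\partial_{y_i}\partial_{\bar y_i}\Bigr)^q\,T(y)\,\Big|_{y=0}\ .
\]
\end{thm}
Each term is even in $\psi$. So for $N$ even, the formula restricts to each of the two half-spinor representations.

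\paragraph{Fundamental modules.}
Let $s_1=s_2=1$, $C=C_{11}$ and $C^*=C_{11}^*$. Define operators $\Sigma_{i,j}$ by
\[f(\theta+\alpha\eta,\ \eta+\beta\theta)=\sum_{i,j}\alpha^i\beta^j\ \Sigma_{i,j}f(\theta,\eta)\ .\]
Thus $\Sigma_{i,j}$ moves $i$ indices from the first tensor to the second, and $j$ indices the other way. Put
\[u_+=u+\tfrac12(k_1+k_2)\ ,\qquad u_-=u+\tfrac12(N-k_1-k_2)-1\ .\]

\begin{coro}\label{cor-fund}
Let $f(\theta,\eta)$ have bidegree $(k_1-2r_1,k_2-2r_2)$, and let $0\leq r'_e\leq k_e/2$ for $e=1,2$. The coefficient of $t^{r'_1}\tau^{r'_2}$ in $R(u)\,t^{r_1}\tau^{r_2}f$ is
\begin{multline*}
\sum_{p,q,w_1,w_2\geq0}(-1)^{p+d}\ \frac{p!\ u_+}{(u_+-w-p)_{p+1}}\ \frac{q!\ u_-}{(u_-+w)_{q+1}}\\
\times\prod_{e=1,2}\binom{r_e}{w_e}\frac{(h_e+w_e)_{r'_e-w_e}}{(r'_e-w_e)!}\ \cdot\ \frac{C^c}{c!}\ \Sigma_{i,j}\ \frac{C^{*d}}{d!}\ f\ .
\end{multline*}
Here $w=w_1+w_2$ and
\[
\begin{array}{ll}
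i=p+w-r_1-r'_2\ ,\qquad & c=q+w-r'_1-r'_2\ ,\\[0.2em]
j=p+w-r'_1-r_2\ , & d=q+w-r_1-r_2\ ,
\end{array}
\]
and the sum is restricted by $i,j,c,d\geq0$ and $w_e\leq\min(r_e,r'_e)$.
\end{coro}

The two theorems and this corollary are proved in Section \ref{sec-proof}.

\begin{rem}\label{rem-mult}
The corollary gives the matrix of $R(u)$ on each multiplicity space. Fix an irreducible representation of $O(N)$ with columns $m_1\geq m_2$. Its multiplicity space in $\ker C^*$ is the $GL_2$-module of highest weight $(m_1,m_2)$, which we realise on forms $v(X,Y)$ of degree $m_1-m_2$. The whole multiplicity space in the exterior algebra is spanned by the vectors $C^nv$. One has
\begin{align*}
C^*C^nv&=n(N-m_1-m_2-n+1)\,C^{n-1}v\ ,\\
\sum_{i,j}\alpha^i\beta^j\,\Sigma_{i,j}\,C^nv&=(1-\alpha\beta)^{n+m_2}\ C^n\,v(X+\alpha Y,\ Y+\beta X)\ .
\end{align*}
\end{rem}

\begin{exa}
$\bullet$ For $k_1=k_2=1$, the operator $-\Sigma_{1,1}$ is the permutation $P$ and $CC^*$ is the contraction $K$. We recover the solution of \cite{ZZ}:
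\[R(u)=1+\frac Pu-\frac{K}{u+\frac N2-1}\ .\]

$\bullet$ For $k_1=k_2=2$ we have $h=\frac N2-2$, and the invariants have the basis $(t\tau,\ C^2/2)$. Put $\zeta=u(u+h+1)$ and $\varphi(u)=\zeta^2+(h-2)\zeta+2h(h+1)$. On the invariants,
\[
R(u)=\frac{1}{u(u+1)(u+h)(u+h+1)}\begin{pmatrix}\varphi(u)&-h^2N(N-1)\,u\\-2u&\varphi(-u)\end{pmatrix}.
\]
The determinant of the last matrix is $(u^2-1)(u^2-4)(u^2-h^2)\bigl(u^2-(h+1)^2\bigr)$, and $R(u)R(-u)$ is a scalar, as expected.
\end{exa}

\paragraph{The symplectic case.}
The space $\cE^{(k)}$ is a sum of Schur functors applied to $\CC^N$, and the operators $\Pi$ and $\cB_{\lambda,\mu}$ are combinations of Brauer diagrams with coefficients rational in $N$. Brauer diagrams with $N=-2n$ act on tensor powers of the symplectic space $\CC^{2n}$, regarded as purely odd. The variables $\theta$ and $\eta$ then commute.

\begin{coro}\label{cor-sp}
Let $k_1,k_2\geq1$ and $s_1,s_2<n$. Formula (\ref{R}) is regular at $N=-2n$. Its value there is the $R$-matrix of the KR modules of $Y(\mathfrak{sp}_{2n})$ of highest weights $k_1\omega_{s_1}$ and $k_2\omega_{s_2}$.
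\end{coro}

\section{Proof of the formula}\label{sec-proof}

The argument has four steps:
\begin{itemize}
\item we single out a class of operators, called null, which can be neglected in matrix elements;
\item we show that the operators (\ref{J}) satisfy the Yangian relations up to null operators, which gives Proposition \ref{prop-KR};
\item we construct a function on an orthogonal group which intertwines $\Delta$ and $\Delta^{op}$ up to a divergence;
\item we integrate this function over a suitable cycle and evaluate the integral.
\end{itemize}
The indices $a\neq b$ are fixed, and we omit them from $G_{ab}$ and $J_{ab}$.

\paragraph{Null operators.}
We first work with one module $W=W_{k,s}$. The algebra $\cA=\End(\Lambda)\otimes\mathcal U(\gl_{2s})$ acts on $\cE$, and we regard $J$ as the element $\sum_pG(p)\otimes p$ of $\cA$. For $X\in\kk$, let $\kappa(X)=\rho(X)\otimes1+1\otimes X$. It commutes with $F_{ab}$ and $J_{ab}$.

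By (\ref{rho}) and (\ref{pi}), $\cE^{(k)}$ is the subspace on which $\kappa(\gl_s)$ acts by the character $\chi=(s-1)\tr$. This character is also the trace of the adjoint action of $\gl_s$ on $\kk_+$. We introduce two finite-dimensional spaces:
\begin{itemize}
\item $\cZ$ is the space of $f\in\cE^{(k)}$ with $\kappa(\kk_-)f=0$;
\item $\cZ'$ is the space of linear forms $\phi$ on $\cE$ with $\phi\,\kappa(\kk_+)=0$ and $\phi\,\kappa(X)=\chi(X)\phi$ for $X\in\gl_s$.
\end{itemize}
Both are stable under the elements of $\cA$ which commute with $\kappa(\kk)$. We have $W\subset\cZ$. Moreover $\phi\Pi\in\cZ'$ for every form $\phi$, since $\kk_+$ is adjoint to $\kk_-$ both on $\Lambda$ and on $\CC[t]$.

Let $(X_i)$ and $(X^i)$ be bases of $\kk$, dual for the trace form. We call an element of $\cA$ \emph{null} if it has the form
\begin{equation}\label{null}
Y=\sum_i\kappa(X_i)\,\mathsf y(X^i)=\sum_i\mathsf y(X^i)\,\kappa(X_i)\ ,
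\end{equation}
where $\mathsf y:\kk\to\cA$ is linear and $[\kappa(X),\mathsf y(X')]=\mathsf y([X,X'])$. Null elements commute with $\kappa(\kk)$.

\begin{lem}\label{lem-null}
Let $f\in\cZ$ and $\phi\in\cZ'$.
\begin{itemize}
\item[(i)] If $Y$ is null, then $\phi(Yf)=0$.
\item[(ii)] There is a null element $Y_0$ such that $f-\Pi f\in Y_0\cZ$ and $\phi-\phi\Pi\in\cZ'Y_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use the first expression in (\ref{null}), with a basis adapted to $\kk_+\oplus\gl_s\oplus\kk_-$. The terms with $X_i\in\kk_+$ vanish. Those with $X_i\in\gl_s$ add up to $\phi(\mathsf y(X_\chi)f)$, where $X_\chi\in\gl_s$ is dual to $\chi$. For $X_i\in\kk_-$ we have $\kappa(X_i)\mathsf y(X^i)f=\mathsf y([X_i,X^i])f$. The sum of these brackets is $-X_\chi$, because $\chi$ is the trace on $\kk_+$. So the total is zero.

(ii) Take $\mathsf y(X)=\rho(X)\otimes1-1\otimes X$. Then $Y_0$ is the difference of the Casimir operators of $\rho$ and of $\pi|_\kk$. Write $L_\xi$ for the polynomial $GL_s$-module attached to a partition $\xi$, and $V_{\xi'}$ for the $O(N)$-module whose columns are the parts of $\xi$. We use the classical decompositions \cite{Ho}
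\begin{equation}\label{howe}
\ker\rho(\kk_-)=\bigoplus_{\xi_1+\xi_2\leq N}V_{\xi'}\otimes L_\xi\ ,\qquad \ker\pi(\kk_-)=\CC[t+t^T]=\bigoplus_\delta L_{2\delta}\ ,
\end{equation}
where the partitions have at most $s$ parts and $GL_s$ acts by substitution. By adjointness, these kernels generate $\Lambda$ and $\CC[t]$ under $\kk_+$, and they are orthogonal to the images of $\kk_+$. Hence $\cE^{(k)}$ is spanned by its intersections with the spaces
\[\rho(\kk_+)^j(V_{\xi'}\otimes L_\xi)\ \otimes\ \pi(\kk_+)^{j'}L_{2\delta}\ .\]
The intersections with $j=j'=0$ span $W$, and the others are orthogonal to $W$.

Suppose that such an intersection is non-zero, and put $\bar\xi_i=k-\xi_{s+1-i}$. Then $L_{\bar\xi}=L_\xi^*\otimes\det^k$ occurs in the tensor product of $L_{2\delta}$ with a polynomial representation of degree $2j+2j'$. So $2\delta\subset\bar\xi$, with equality exactly when $j=j'=0$.

On a $\kk$-module generated by a $\gl_s$-module of highest weight $\mu$ which is killed by $\kk_-$, the Casimir operator is $\sum_i(\mu_i-i+1)^2$, up to normalisation and an additive constant. Here $\mu_i=\xi_i-\frac N2$ for $\rho$, and $\mu_i=2\delta_i+h$ for $\pi$. Up to normalisation, $Y_0$ therefore acts on the intersection by
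\begin{equation}\label{eig}
\sum_{i=1}^s\Bigl((h+\bar\xi_i-i+1)^2-(h+2\delta_i-i+1)^2\Bigr)\ .
\end{equation}
Since $h>s-1$, this vanishes only for $\bar\xi=2\delta$. Thus $Y_0$ is diagonalisable on $\cE^{(k)}$, and $\Pi$ is its spectral projector for the eigenvalue $0$. On $\cE^{(k)}$, the operator $1-\Pi$ is then a polynomial in $Y_0$ without constant term. This gives both claims, as $Y_0$ preserves $\cZ$ and $\cZ'$.
\end{proof}

\paragraph{The Yangian relations.}
In an orthonormal basis of $U$, with matrix units $e_{\alpha\beta}$, put
\[X_{\alpha\beta}=e_{\alpha\beta}-e_{\beta\alpha}\ ,\qquad P_{\alpha\beta}=e_{\alpha\beta}+e_{\beta\alpha}\ ,\qquad F^\alpha_{ab}=\gamma^\alpha_a\gamma^\alpha_b\ ,\qquad F^\alpha_{aa}=0\ .\]
The $F^\alpha$ are commuting copies of $\so_N$, each acting by a sum of spinor representations. For $\alpha\neq\beta$ we have
\begin{equation}\label{cross}
\frac12\sum_c\bigl(F^\alpha_{ac}F^\beta_{cb}-F^\alpha_{bc}F^\beta_{ca}\bigr)=\frac12\,G(P_{\alpha\beta})\sum_{c\neq a,b}\gamma^\alpha_c\gamma^\beta_c=\frac14\bigl\{G(P_{\alpha\beta}),\rho(X_{\alpha\beta})\bigr\}\ .
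\end{equation}
The last equality holds because the terms $c=a$ and $c=b$ of $\rho(X_{\alpha\beta})$ anticommute with $G(P_{\alpha\beta})$. We also note that
\begin{equation}\label{comm}
[\rho(X_{\alpha\beta}),G(P_{\alpha\beta})]=2\,G(e_{\alpha\alpha}-e_{\beta\beta})\ .
\end{equation}

\begin{lem}\label{lem-rel}
Let $Y\in\cA$ be obtained by substituting $F_{ab}$ and $J_{ab}$ in a defining relation of $Y(\so_N)$. Then $Y$ is null.
\end{lem}

\begin{proof}
We follow the classical argument for the Harish-Chandra homomorphism, see \cite{Le}. Let $M$ be a Verma module of $\gl_{2s}$ for the upper triangular matrices in the orthonormal basis, with highest weight $\zeta$ and generator $v$. It is free of rank one over $\mathcal U(\kk)$, so $f\mapsto f\otimes v$ identifies $\Lambda$ with the $\kappa(\kk)$-coinvariants of $\Lambda\otimes M$. For $\alpha<\beta$ we have $P_{\alpha\beta}v=-X_{\alpha\beta}v$. Hence $J$ acts on the coinvariants by
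\[\sum_\alpha\zeta_\alpha F^\alpha_{ab}+\frac12\sum_{\alpha<\beta}\rho(X_{\alpha\beta})\,G(P_{\alpha\beta})\ .\]
By (\ref{cross}) and (\ref{comm}), this is the iterated coproduct of $J$ in $2s$ spinor representations, with shifts $\zeta_\alpha+s+\frac12-\alpha$. By (Y1), $Y$ acts by zero on the coinvariants for every $\zeta$.

The algebra $\cA$ is the direct sum of $\kappa(\kk)\cA$ and of $\End(\Lambda)\otimes S(\pp)$, where $S(\pp)$ is embedded by symmetrisation. Both summands are stable under the adjoint action of $\kk$. So the component $Y'$ of $Y$ in the second summand is invariant, and it also acts by zero on the coinvariants.

Suppose that $Y'\neq0$. Its leading symbol is a homogeneous $SO(U)$-equivariant polynomial map $\pp\to\End(\Lambda)$. The value of this map at $\diag(\zeta)$ is the part of the same degree in $\zeta$ of the action of $Y'$, so it is zero. As the conjugates of diagonal matrices are dense in $\pp$, the symbol is zero, a contradiction.

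Hence $Y$ lies in the image of the equivariant map $\kk\otimes\cA\to\cA$ given by $X\otimes A\mapsto\kappa(X)A$. By complete reducibility it is the image of an invariant tensor, which means that it is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-KR}]
For $f\in\cZ$ and any form $\phi$, we have $\phi\Pi J\in\cZ'$. So Lemma \ref{lem-null} gives $\Pi Jf=\Pi J\Pi f$. Thus the surjection $\Pi:\cZ\to W$ intertwines $J$ with $\Pi J$, and it commutes with $\so_N$. By Lemmas \ref{lem-rel} and \ref{lem-null}(i), the Yangian relations hold on $W$.

By (\ref{howe}), $W$ is the sum of the $V_{\xi'}$ such that $\bar\xi$ has even parts. This is the decomposition in (Y3). The vector of highest weight $s\omega_k$ is a highest weight vector for the Yangian. The weights $s\omega_k-j\alpha_k$ occur only in the top component, since their coordinates add up to $ks$. The rank one Yangian at the node $k$ therefore acts on them by a module which is irreducible under $\mathfrak{sl}_2$, that is, by an evaluation module. So $W$ has a KR module as a subquotient. By (Y3) the two have the same dimension, and they coincide.
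\end{proof}

\paragraph{Intertwining up to a divergence.}
We return to two modules, with spaces $U_1,U_2$ of dimensions $d_1,d_2$. The spinor module is included by taking $U_2=\CC$, $\gamma_a=\psi_a$, $\pi_2(g)=g^{z_2}$ and $\cZ_2=\mathbb S$. From now on, $\rho$, $G$ and $\pp$ refer to $U=U_1\oplus U_2$. For $p\in\pp$ with blocks $p_{ef}$, put
\[
p^\natural=\begin{pmatrix}0&p_{12}\\-p_{21}&0\end{pmatrix}\in\so(U)\ ,\qquad \omega(p)=d_2\tr p_{11}-d_1\tr p_{22}\ ,
\]
and
\[D_\pm(p)=\pi_1(p_{11})+\pi_2(p_{22})\pm\bigl(\rho(p^\natural)+\tfrac12\omega(p)\bigr)\ .\]
We insert the operators (\ref{J}), without projectors, in (\ref{cop}). By (\ref{cross}) and (\ref{comm}),
\begin{equation}\label{DJ}
\Delta(J)=\sum_pG(p)D_+(p)\ ,\qquad \Delta^{op}(J)=\sum_pG(p)D_-(p)\ .
\end{equation}

For $g\in SO(U)$, let $g_1$ and $g_2$ be its diagonal blocks. Let $\tilde g_2$ be the inverse of the adjoint of $g_2$ for the bilinear form. Where (\ref{pi}) applies, we define locally
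\[\cK(g)=(\det g_1)^{-(d_1+d_2)/2}\ \rho(g)\ \pi_1(g_1)\ \pi_2(\tilde g_2)\ .\]
Multiplying $g$ on either side by an element of $SO(U_1)\times SO(U_2)$ multiplies $\cK(g)$, on the same side, by the corresponding action $\kappa$. For $p\in\pp$, put $p'=g^{-1}pg$ and consider the holomorphic vector field on $SO(U)$
\[\cV_p(g)=g\,p'^\natural+p^\natural g\ .\]
Divergences are taken with respect to the invariant holomorphic volume form.

\begin{lem}\label{lem-div}
We have $\ \displaystyle\sum_pG(p)\,\dv(\cK\,\cV_p)=\cK\,\Delta(J)-\Delta^{op}(J)\,\cK$.
\end{lem}

\begin{proof}
Since $gp'=pg$, we can write
\[\cV_p=g(p'+p'^\natural)-(p-p^\natural)g=-g(p'-p'^\natural)+(p+p^\natural)g\ ,\]
and the four matrices in parentheses are block triangular. The first expression gives $\cV_pg_1=g_1p'_{11}-p_{11}g_1$. The second gives $\cV_pg_2=p_{22}g_2-g_2p'_{22}$, so that $\cV_p\tilde g_2=\tilde g_2p'_{22}-p_{22}\tilde g_2$. Using $\tr p'=\tr p$, we also find
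\[
\cV_p\,\rho(g)=\rho(g)\rho(p'^\natural)+\rho(p^\natural)\rho(g)\ ,\qquad (d_1+d_2)\,\cV_p\log\det g_1=\omega(p')-\omega(p)\ .
\]

Invariant vector fields have zero divergence. For $\alpha$ in the first block and $\beta$ in the second, the coefficient of $gX_{\alpha\beta}$ in $gp'^\natural$ is $p'_{\alpha\beta}$. Its derivative along $gX_{\alpha\beta}$ is $p'_{\alpha\alpha}-p'_{\beta\beta}$. Hence $\dv\cV_p=\omega(p')$, and altogether
\[\dv(\cK\,\cV_p)=\cK\,D_+(p')-D_-(p)\,\cK\ .\]
We multiply by $G(p)$ on the left and sum over $p$. Since $G(p)\cK=\cK\,G(p')$, and since $p'$ also runs over an orthonormal basis, the result follows from (\ref{DJ}).
\end{proof}

\paragraph{The cycle of integration.}
We now take two KR modules and put $m=s_1+s_2$, so that $U=\CC^m\oplus(\CC^m)^*$. On the big cell of $SO(U)$ we use the coordinates $g=n_+(B)\,l(A)\,n_-(B')$, where $A,B,B'$ are $m\times m$ matrices and $B,B'$ are antisymmetric. The invariant volume form is $(\det A)^{1-2m}\,dB\,dA\,dB'$.

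Let $\mathcal N_\pm$ be the subgroups generated by the algebras $\kk_\pm$ of the two factors. Left multiplication by $\mathcal N_+$ translates the diagonal blocks of $B$, and right multiplication by $\mathcal N_-$ translates those of $B'$. We call a function or a vector field \emph{bi-invariant} if it is preserved by these two actions. We omit the diagonal blocks from the volume form and put
\[\Omega=(\det A)^{1-2m}\ dB_{12}\ dA\ dB'_{12}\ .\]
For $s_1\times s_2$ matrices $x$ and $y$, let
\[
B_y=\begin{pmatrix}0&y\\-y^T&0\end{pmatrix},\qquad A_x=\begin{pmatrix}1&x\\-x^*&1\end{pmatrix},\qquad g(x,y)=n_+(B_y)\,l(A_x)\,n_-(\bar B_y)\ .
\]
Our cycle $\mathcal C$ consists of the points $g(x,y)\,l(\diag(a_1,a_2))$, where $x$ is arbitrary, $yy^*<1$, and $a_1,a_2$ are unitary of sizes $s_1,s_2$.

Multiplying out the blocks of $g(x,y)$, one finds
\begin{equation}\label{gauss}
\begin{aligned}
g_1&=n_+(-yx^T)\ \diag\bigl(1-yy^*,\ (1+\bar xx^T)^{-1}\bigr)\ n_-(-\bar xy^*)\ ,\\
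\tilde g_2&=n_+(x^*y)\ \diag\bigl(1+x^*x,\ (1-y^*y)^{-1}\bigr)\ n_-(y^*x)\ .
\end{aligned}
\end{equation}
So $\cK$ is defined along $\mathcal C$, by continuation from $\cK(1)=1$. It is single-valued there, because $h_e-\frac N2$ is an integer for $e=1,2$. For $\phi\in\cZ'_1\otimes\cZ'_2$ and $f\in\cZ_1\otimes\cZ_2$, we set
\[r(\phi,f)=\int_{\mathcal C}\phi(\cK f)\ \Omega\ .\]

\begin{lem}\label{lem-stokes}
For $u$ real and large enough, the integral converges and
\[r(\phi,\Delta(J)f)=r(\phi\,\Delta^{op}(J),f)\ ,\qquad r(\phi,Yf)=r(\phi Y,f)=0\ ,\]
where $Y$ is any null element attached to one of the two factors.
\end{lem}

\begin{proof}
With $Y$ as in (\ref{null}), consider the three vector fields
\[
\sum_p\phi\bigl(G(p)\cK f\bigr)\,\cV_p\ ,\qquad \sum_i\phi\bigl(\cK\,\mathsf y(X^i)f\bigr)\,gX_i\ ,\qquad \sum_i\phi\bigl(\mathsf y(X^i)\cK f\bigr)\,X_ig\ .
\]
The divergence of the first is given by Lemma \ref{lem-div}. The divergences of the others are $\phi(\cK Yf)$ and $\phi(Y\cK f)$. All three fields are bi-invariant. Indeed, $\phi$ is fixed by $\mathcal N_+$, $f$ is fixed by $\mathcal N_-$, and the maps $G$, $\mathsf y$ and $p\mapsto p^\natural$ are equivariant under $SO(U_1)\times SO(U_2)$.

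The coefficients of a bi-invariant field $\cV$ do not depend on the diagonal blocks of $B$ and $B'$. Therefore $(\det A)^{1-2m}\dv\cV$ is a sum of partial derivatives with respect to $B_{12}$, $A$ and $B'_{12}$ only, and the form $(\dv\cV)\,\Omega$ is exact.

Put $P=\det(1+xx^*)$ and $Q=\det(1-yy^*)$. On $\mathcal C$, the integrands and their primitives are equal to $(Q/P)^u$ times forms whose coefficients are bounded by a fixed power of $P/Q$, up to a constant. For large $u$ the integrals converge and the boundary terms vanish. Stokes' theorem concludes the proof.
\end{proof}

Now let $f\in W_{k_1,s_1}\otimes W_{k_2,s_2}$ and $\phi=\phi\Pi$. Lemmas \ref{lem-null}(ii) and \ref{lem-stokes} give
\[r(\phi,\Pi\,\Delta(J)f)=r(\phi,\Delta(J)f)=r(\phi\,\Delta^{op}(J),f)=r(\phi\,\Delta^{op}(J)\,\Pi,f)\ .\]
Moreover $\cK$ commutes with $\so_N$. So the operator $\int_{\mathcal C}\Pi\,\cK\,\Omega$ intertwines $\Delta$ and $\Delta^{op}$ on the tensor product of the two KR modules.

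\paragraph{Evaluation of the integral.}
We use Hua's integrals in the following form \cite{Hua,FK,FKh}. Let $f,f'$ be polynomials on $s_1\times s_2$ matrices and let $\nu$ be large. Then
\begin{equation}\label{hua}
\frac{\int f\bar f'\,P^{-\nu-m}\,dx}{\int P^{-\nu-m}\,dx}=\sum_\lambda\frac{(-1)^{|\lambda|}\langle f_\lambda,f'_\lambda\rangle}{(-\nu)_\lambda}\ ,\qquad
\frac{\int f\bar f'\,Q^{\nu-m}\,dy}{\int Q^{\nu-m}\,dy}=\sum_\mu\frac{\langle f_\mu,f'_\mu\rangle}{(\nu)_\mu}\ .
\end{equation}
Here $dx$ and $dy$ are Lebesgue measures, $x$ runs over all matrices, and $y$ runs over the domain $yy^*<1$.

\begin{proof}[Proof of Theorem \ref{th-main}]
By (\ref{pi}) and (\ref{gauss}), the operators $\pi_1(g_1)$ and $\pi_2(\tilde g_2)$ perform the substitutions
\begin{equation}\label{subs}
\begin{aligned}
t&\mapsto(1+\bar xx^T)(1-tyx^T)^{-1}\,t\,(1-yy^*)-\bar xy^*\ ,\\
\tau&\mapsto(1-y^*y)(1+\tau x^*y)^{-1}\,\tau\,(1+x^*x)+y^*x\ .
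\end{aligned}
\end{equation}
These are the substitutions in $\Sigma(x,y)$. This follows from the identity $(1-tyx^T)^{-1}t=t+ty(1-x^Tty)^{-1}x^Tt$ and its analogue for $\tau$. Together with (\ref{rho}), we obtain
\[
\Pi\,\cK(g(x,y))=(Q/P)^{u-m}\ (PQ)^{(h_1+h_2)/2}\ P^{-N/2}\ T(x,y)\ .
\]

On $\mathcal C$, the form $\Omega$ is a constant times $P^{1-2m}\prod_e(\det a_e)^{1-s_e}\,dx\,dy\,da$, where $da$ is the Haar measure on the two unitary groups. The factors $\det a_e$ cancel the character by which $l(\diag(a_1,a_2))$ acts on $f$. Since $h_1+h_2=N-2\varepsilon-2$, our intertwiner is proportional to
\begin{equation}\label{int}
\iint P^{-u-\varepsilon-m}\ Q^{\,u+\frac N2-1-\varepsilon-m}\ T(x,y)\ dx\,dy\ .
\end{equation}

The expansion $e^{\tr M}=\sum_\lambda S_\lambda(M)/H_\lambda$ of the Gaussian reproducing kernel shows that $\langle f_\lambda,f'_\lambda\rangle$ is the value at $0$ of $H_\lambda^{-1}S_\lambda(\partial_x\partial_{\bar x}^T)\,f\bar f'$. By (\ref{hua}), the integral (\ref{int}) divided by the total mass of the measure is the operator (\ref{R}).

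So $R(u)$ is an intertwiner for large $u$, and by rationality for every $u$ which is not a pole. It is non-zero, since it tends to the identity at infinity. The theorem follows from (Y2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fund}]
By (\ref{subs}), the image of $t^r$, including the prefactor in (\ref{T}), is
\[
\sum_w\binom rw(-\bar x\bar y)^{r-w}\,(PQ)^w\,t^w\,(1-txy)^{-h_1-w}\ .
\]
The image of $\tau^r$ is obtained by replacing $t$, $-\bar x\bar y$, $xy$ and $h_1$ by $\tau$, $x\bar y$, $-\bar xy$ and $h_2$. The remaining part of $T$ is
\[\sum_{c,d,i,j}y^c(-\bar y)^d(-\bar x)^ix^j\ \frac{C^c}{c!}\,\Sigma_{i,j}\,\frac{C^{*d}}{d!}\ .\]
In (\ref{int}), a term survives only if it has the same degree $p$ in $x$ and $\bar x$, and the same degree $q$ in $y$ and $\bar y$, the factors $(PQ)^w$ being left aside. This gives the stated values of $i,j,c,d$ and the sign $(-1)^{p+d}$. The averages of $|x|^{2p}P^w$ and $|y|^{2q}Q^w$ are beta integrals, equal to the two fractions involving $u_+$ and $u_-$.
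\end{proof}

\begin{proof}[Proof of Theorem \ref{th-spin}]
Now $U=\CC^s\oplus(\CC^s)^*\oplus\CC$. Let $e_+(y)$ and $e_-(y')$ be the elements of $SO(U)$ represented by $e^{\sum y_i\theta_i\cdot\psi}$ and $e^{\sum y'_i\psi\cdot\partial_i}$. The big cell consists of the products
\[n_+(B)\,e_+(y)\,l(A)\,e_-(y')\,n_-(B')\ ,\]
and the groups $\mathcal N_\pm$ translate $B$ and $B'$. Omitting $dB\,dB'$ from the invariant volume form leaves $\Omega=(\det A)^{-2s}\,dy\,dA\,dy'$.

We take for $\mathcal C$ the set of points $e_+(y)e_-(-\bar y)\,l(a)$, with $Q=1-|y|^2>0$ and $a$ unitary. For $a=1$ the diagonal blocks are
\[
g_1=n_+\bigl(-\tfrac12yy^T\bigr)\ \diag(1-yy^*,\ 1)\ n_-\bigl(-\tfrac12\bar yy^*\bigr)\ ,\qquad g_2=Q\ .
\]
The proof of Lemma \ref{lem-stokes} applies with $P=1$. Again $\Omega$ contributes a factor $(\det a)^{1-s}$, which cancels the character. The intertwiner is therefore proportional to
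\[\int_{|y|<1}Q^{\,u+\frac h2-s-\frac12}\ T(y)\ dy\ .\]
It remains to apply the second formula in (\ref{hua}), with $m=s+1$ and $\nu=u+\frac{h+1}{2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sp}]
Fix $k$ and $s$. On $\cE^{(k)}$ we have $\Pi=\prod_E(1-Y_0/E)$, where $Y_0$ is normalised as in (\ref{eig}) and $E$ runs over the numbers (\ref{eig}) with $2\delta\subsetneq\bar\xi\subset(k^s)$. All the other ingredients of $J$ and $T$ are Brauer diagrams with coefficients polynomial in $N$. For $N=-2n$ and $s<n$, all the numbers $h+\bar\xi_i-i+1$ are negative, so that no $E$ vanishes. This proves the regularity.

The Yangian relations and the intertwining relation are identities between combinations of Brauer diagrams with coefficients rational in $N$. They hold for all large $N$, where the diagrams are linearly independent. So they hold identically, and in particular for $N=-2n$.

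The trace of a group element composed with $\Pi$ is a polynomial in the traces of its powers, with coefficients rational in $N$. Passing to an odd space changes the sign of these traces. This sends the orthogonal character of $\xi'$ to the symplectic character of $\xi$, up to the sign given by the parity. So the image of $\Pi$ has the decomposition stated in (Y3), and it is a KR module by the last argument in the proof of Proposition \ref{prop-KR}. We conclude by (Y2), which holds for every simple Lie algebra.
\end{proof}

\end{document}
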